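\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}_n}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\nn}{\nabla\nabla^T}

\title{The parabolic limit of a kinetic model for cell migration with fibre remodelling: convergence, global solutions and blow-up}
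\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hillen's kinetic model of mesenchymal motion, in which cells follow tissue fibres and at the same time remodel them. We prove that in the parabolic scaling its solutions converge, at an optimal rate, to those of a myopic diffusion equation whose tensor evolves with the cells. This holds in every dimension, for large and ill-prepared H\"older data with a nondegenerate initial tensor, and on the whole lifespan of the limit. The lifespan is infinite if the tissue has a fixed profile around a smooth director field. In contrast, arbitrarily small and localised star-shaped perturbations of isotropic tissue cause finite-time blow-up. In the plane they do so for every nonzero initial cell density.
\end{abstract}

\section{Introduction}

\subsection{Biological motivation and modelling aspects}

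Fibroblasts and many tumour cells use the fibres of the extracellular matrix as tracks. They also cut and realign these fibres, so the population shapes the environment which guides it \cite{FB}. Hillen \cite{Hi} described this feedback by a kinetic transport equation (KTE) for the cells, coupled to an equation for the distribution of fibre directions at each point of space. This model underlies much of the later work on contact guidance and glioma invasion, see e.g.\ \cite{Pa,HP,Co}. In applications the KTE is usually replaced by its formal parabolic limit. This is a myopic diffusion equation whose tensor is the second moment of the fibre distribution. If the fibres are remodelled, the tensor is itself an unknown.

The validity of this replacement has been in doubt. Painter \cite{Pa} observed network patterns in simulations of the kinetic model. Hillen, Hinow and Wang \cite{HHW} reported that the patterns disappear in simulations of the diffusion model. They took this as a sign that the two models behave differently when the tissue evolves, and wrote that a convergence proof for arbitrary time- and space-dependent fibre distributions appeared to be impossible. In this paper we prove convergence for the fully coupled model and show that the limit system can form singularities.

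\subsection{Mathematical aspects}

\subsubsection{Macroscopic limits in evolving tissue}

Diffusion limits of linear KTEs are classical \cite{BSS,DGP}. They have been extended to chemotaxis, where the turning kernel depends on a diffusing, and therefore regularised, signal \cite{CMPS}. For Hillen's model, Wang, Hillen and Li \cite{WHL} carried out the parabolic limit in one space dimension, where an undirected fibre distribution cannot evolve. In higher dimensions, \cite{HHW} treats a fibre distribution that is constant in time and space. Zhigun and Surulescu \cite{ZS}, whose work is our starting point, allowed a prescribed, spatially continuous distribution and a signal-dependent acceleration. They obtained weak-$*$ convergence of measure-valued solutions along subsequences. Their paper closes with the problem of a dynamically changing fibre distribution, for which the weak convergence they use does not suffice. Recent derivations for related coupled models are formal \cite{Co,PSY,MHSS}, and the analytical studies \cite{Wi,He,MHSS} of myopic diffusion take the tensor as given. To our knowledge, no rigorous limit has been available for remodelled tissue in dimensions $n\ge2$.

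We prove three results.
\begin{enumerate}
\item The limit system has a unique maximal solution, defined on an interval $[0,T^*)$. For data of class $C^\alpha$, the kinetic solutions converge to it on every $[0,T]\subset[0,T^*)$, in $C^\beta$ and at the rate $\ve^{\alpha-\beta}$, for all $0<\beta<\alpha$ (Theorem~\ref{ThmLimit}). No smallness is required, and the initial data need not be in local equilibrium.
\item For Lipschitz initial tissue, $T^*$ can be finite only if the time integral of the cell density becomes unbounded. We have $T^*=\infty$ for all initial cell densities if the initial tissue is homogeneous, or has a fixed profile around a smooth director field (Theorem~\ref{ThmGlobal}).
\item In every dimension $n\ge2$ there are smooth data, arbitrarily close to a homogeneous isotropic steady state, for which $T^*<\infty$ (Theorem~\ref{ThmBlow}). The restriction to $[0,T^*)$ in the first result is therefore necessary.
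\end{enumerate}

\subsubsection{Methods}

The fibre equation has no smoothing effect, so the fibres are only as regular in space as the cells. In the limit equation two derivatives fall on the diffusion tensor, so the cells are only as regular as the fibres. An estimate for the coupled problem can thus afford no loss of derivatives, neither at macroscopic scales nor below the mean free path. Our main tool is a Schauder estimate for the linear KTE which has this property uniformly in $\ve$ (Proposition~\ref{PropSch}). It uses neither velocity averaging nor a Hilbert space structure. Its proof combines freezing of coefficients and a Littlewood--Paley decomposition (compare \cite{HWZ} for a different class of kinetic equations) with an integration by parts in the durations of the runs. The latter idea is familiar from the Malliavin calculus for jump processes \cite{CP}.

The results on the lifespan rest on the observation that the time-integrated density solves a \emph{scalar} quasilinear parabolic equation. Integration in time is a classical device for free boundary problems \cite{Du}. The blow-up proof combines Kaplan's test function method \cite{Ka} with a reflection argument of the kind used in two-point symmetrisation \cite{BT}.

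\medskip
Section~\ref{SecModel} introduces the model. In Section~\ref{SecFormal} we derive the limit system formally and reduce it to a scalar equation. Section~\ref{SecRig} contains the theorems and their proofs, and Section~\ref{SecDis} discusses their scope. Local solvability of the kinetic system is treated in the Appendix.

\section{A KTE framework with fibre remodelling}\label{SecModel}

Let the velocity space $V\subset\ov B_1(0)\subset\R^n$ be compact with $V=-V$. Let $m$ be a Borel probability measure on $V$ which is invariant under $v\mapsto-v$. We write
\[
\ov f:=\int_Vf(v)\,m(dv),\qquad \D[f]:=\ov{v\otimes v\,f},\qquad \nabla:=\nabla_x .
\]
Cells and fibres are described by densities $c(t,x,v)\ge0$ and $q(t,x,v)\ge0$ with respect to $m$, where $\ov q=1$. The fibres are undirected, which means that $q$ is even in $v$. The model reads
\begin{subequations}\label{meso}
\begin{align}
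\partial_tc+v\cdot\nabla c&=q\,\ov c-c,\\
\partial_tq&=\delta\,q\left(Kc-\ov{q\,Kc}\right),\qquad Kc(v):=\int_Vk(v,v')c(v')\,m(dv').
\end{align}
\end{subequations}
Cells turn at unit rate and draw their new velocity from the local fibre distribution. The second equation favours those fibre directions for which $Kc$ is above average, and $\delta>0$ sets the speed of this process. Throughout, $k$ is a Borel function with
\[
|k|\le\kappa,\qquad k(-v,v')=k(v,v').
\]
By the \emph{standard setting} we mean that $n\ge2$, $V=S_1(0)$ is the unit sphere, $m$ is the normalised surface measure, and
\[
k(v,v')=\kappa|v\cdot v'|,\qquad\kappa>0.
\]
This is the model of \cite{Hi,HHW} for undirected fibres and cells of unit speed. Cells then preferentially destroy the fibres which they cross at a large angle.

\begin{Remark}
The version of \cite{Hi,HHW} with speeds in $[s_1,s_2]\subset(0,1]$ is obtained by taking for $m$ a product measure in speed and direction and $k=\kappa|v\cdot v'|/(|v||v'|)$. The measure $m$ may be singular and may have atoms, so the fibre distribution $q\,m$ need not have a Lebesgue density. The signal-dependent acceleration of \cite{ZS} is not included.
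\end{Remark}

\section{Formal upscaling}\label{SecFormal}

We pass to the variables $\ve^2t$ and $\ve x$, where $\ve\in(0,1]$, and take $\delta=\ve^2$. The tissue then changes on the time scale on which the population diffuses. System \eqref{meso} becomes
\begin{subequations}\label{KTE}
\begin{align}
\ve^2\partial_tc^\ve+\ve v\cdot\nabla c^\ve+c^\ve&=q^\ve\,\ov{c^\ve},& c^\ve|_{t=0}&=c_0,\label{KTEc}\\
\partial_tq^\ve&=q^\ve\left(Kc^\ve-\ov{q^\ve Kc^\ve}\right),& q^\ve|_{t=0}&=q_0.\label{KTEq}
\end{align}
\end{subequations}
Equation \eqref{KTEq} can be integrated:
\begin{equation}\label{Qform}
q^\ve(t)=\Q\left(\int_0^tc^\ve\,ds\right),\qquad\text{where}\quad \Q(U):=\frac{q_0\,e^{KU}}{\ov{q_0\,e^{KU}}}.
\end{equation}
Note that $\Q(U)$ is an even probability density, and that $\Q(U)\ge e^{-2\kappa\ov U}q_0$ for $U\ge0$.

\subsection{Moment equation and limit system}

We multiply \eqref{KTEc} by $1$ and by $v$, integrate, and use $\ov{vq^\ve}=0$. Combining the two identities as in \cite{ZS} gives
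\begin{equation}\label{moment}
\partial_t\left(\ov{c^\ve}-\ve\nabla\cdot\ov{vc^\ve}\right)=\nn:\D[c^\ve].
\end{equation}
As $\ve\to0$, equation \eqref{KTEc} suggests that $c^\ve\to\rho q$ with $\rho=\rho(t,x)$. This leads to the system
\begin{subequations}\label{PL}
\begin{align}
\partial_t\rho&=\nn:(\D[q]\rho),&\rho|_{t=0}&=\rho_0:=\ov{c_0},\label{PLrho}\\
\partial_tq&=\rho\,q\left(Kq-\ov{q\,Kq}\right),& q|_{t=0}&=q_0.\label{PLq}
\end{align}
\end{subequations}

\subsection{A scalar equation for the cumulative density}\label{SecScalar}

Let $\Phi_s$ be the flow of the ODE $\dot p=p(Kp-\ov{pKp})$ on bounded Borel probability densities on $V$. It satisfies
\begin{equation}\label{flow}
\Phi_sp=\frac{p\,\exp\int_0^sK\Phi_{s'}p\,ds'}{\ov{p\,\exp\int_0^sK\Phi_{s'}p\,ds'}},\qquad\text{hence}\qquad e^{-2\kappa s}p\le\Phi_sp\le e^{2\kappa s}p .
\end{equation}
So $\Phi_s$ exists for all $s\ge0$, and $(s,p)\mapsto\Phi_sp$ is Lipschitz on bounded sets for the supremum norm. We set
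\[
u(t,x):=\int_0^t\rho(t',x)\,dt',\qquad \A(x,s):=\D[\Phi_sq_0(x)],\qquad G(x,s):=\int_0^s\A(x,s')\,ds'.
\]
In \eqref{PLq} the factor $\rho$ only changes the clock. Therefore
\begin{equation}\label{qPhi}
q(t,x)=\Phi_{u(t,x)}q_0(x),\qquad \D[q]\rho=\partial_t\big(G(x,u)\big).
\end{equation}
Integrating \eqref{PLrho} in time, we obtain the closed equation
\begin{equation}\label{scalar}
\partial_tu=\nn:G(x,u)+\rho_0,\qquad u|_{t=0}=0.
\end{equation}
If $\D[q_0]\ge\nu\I$, then
\begin{equation}\label{ell}
\nu e^{-2\kappa s}\I\le\A(x,s)\le\I .
\end{equation}
Thus \eqref{scalar} is uniformly parabolic while $u$ is bounded, but may degenerate as $u\to\infty$. The computations in this subsection are valid for the solutions defined below.

\section{Rigorous limit procedures}\label{SecRig}

\subsection{Functional spaces and notions of solution}

For $\gamma\in(0,1]$ let $X^\gamma$ be the Banach algebra of Borel functions $f$ on $\R^n\times V$ with finite norm
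\[
\|f\|_\gamma:=\sup_{v\in V}\big(\|f(\cdot,v)\|_\infty+[f(\cdot,v)]_\gamma\big),
\]
where $[\,\cdot\,]_\gamma$ is the H\"older seminorm in $x$. Let $X^\gamma_T$ consist of the Borel functions on $[0,T]\times\R^n\times V$ which are continuous in $(t,x)$ for each $v$ and satisfy
\[
\|f\|_{\gamma,T}:=\sup_{0\le t\le T}\|f(t)\|_\gamma<\infty .
\]
We use the same notation for vector- and matrix-valued functions and for functions independent of $v$. Since $X^\gamma$ is an algebra and the denominator in \eqref{Qform} is bounded from below, $\Q$ is Lipschitz on bounded subsets of $X^\gamma$ whenever $q_0\in X^\gamma$.

Let $(\Delta_j)_{j\ge0}$ be a Littlewood--Paley decomposition in $x$. Here $\Delta_0$ is the low-frequency block, and for $j\ge1$ the block $\Delta_j$ localises to $2^{j-1}\le|\xi|\le2^{j+1}$. For $\gamma\in(0,1)$ and $f=f(x)$ one has \cite[Chapter~2]{BCD}
\begin{equation}\label{LP}
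\|f\|_\gamma\simeq\sup_{j\ge0}2^{j\gamma}\|\Delta_jf\|_\infty,\qquad \|\nabla\Delta_jf\|_\infty\le C2^j\|\Delta_jf\|_\infty .
\end{equation}

We extend functions by zero to $t<0$ and define
\[
\T_vf(t,x):=\int_0^\infty e^{-s}f(t-\ve^2s,x-\ve sv)\,ds .
\]
This is the inverse of $1+\ve^2\partial_t+\ve v\cdot\nabla$ with zero initial data. It commutes with $\nabla$ and does not increase $\|\cdot\|_{\gamma,T}$. We write $\T f$ for the function $(t,x,v)\mapsto\T_v[f(\cdot,\cdot,v)](t,x)$. An equation $\ve^2\partial_th+\ve v\cdot\nabla h+h=f$ is always understood in the sense that
\begin{equation}\label{Duh}
h(t,x,v)=e^{-t/\ve^2}h(0,x-tv/\ve,v)+\T f(t,x,v).
\end{equation}

From now on we make the following assumptions.

\begin{Assumptions}\label{Ass}
For some $\alpha\in(0,1)$ and $\nu>0$:
\begin{enumerate}
\item $c_0\in X^\alpha$ and $c_0\ge0$;
\item $q_0\in X^\alpha$ is nonnegative and even in $v$, with $\ov{q_0}=1$ and $\D[q_0]\ge\nu\I$.
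\end{enumerate}
\end{Assumptions}

\begin{Definition}[Solutions]\label{DefSol}
A solution of \eqref{KTE} on $[0,T]$ is a pair of nonnegative functions $c^\ve,q^\ve\in X^\alpha_T$ which satisfies \eqref{KTEc} and \eqref{Qform}. A solution of \eqref{PL} on $[0,T]$ is a pair of nonnegative functions $\rho,q\in X^\alpha_T$, with $\rho$ independent of $v$, such that for all $t\in[0,T]$
\begin{equation}\label{weak}
q(t)=\Q\left(\int_0^t\rho q\,ds\right),\qquad \rho(t)=\rho_0+\nn:\int_0^t\D[q]\rho\,ds\quad\text{in }\mathcal D'(\R^n).
\end{equation}
\end{Definition}

For each $\ve$, system \eqref{KTE} has a unique local solution, which can be continued as long as $c^\ve$ stays bounded (Proposition~\ref{PropEx}).

\subsection{A Schauder estimate which is uniform in the mean free path}

We begin with a constant fibre distribution.

\begin{Lemma}\label{LemConst}
Let $\beta\in(0,1)$ and $\tau\in(0,1]$. Let $p$ be an even probability density on $V$ with $\D[p]\ge\nu\I$, and let $Pf:=\ov{p\,\T f}$ for $f=f(t,x)$. Let $S\in X^\beta_\tau$ be independent of $v$. Then $y=\sum_{l\ge0}P^lS$ is the unique bounded solution of $y=Py+S$, and the following estimates hold with $C=C(n,\beta,\nu)$.
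\begin{enumerate}
\item[(i)] If $\|S(t)\|_\beta\le A(1+t/\ve^2)e^{-t/\ve^2}$, then $\|y\|_{\beta,\tau}\le2A$.
\item[(ii)] If $S=\ve^2(\nn:F+\nabla\cdot F'+F'')$, and $S,F,F',F''$ have norm at most $A$ in $X^\beta_\tau$, then $\|y\|_{\beta,\tau}\le CA$.
\item[(iii)] If in (ii) moreover $F=0$ and $\|S\|_{\beta,\tau}\le\ve A$, then $\|y\|_{\beta,\tau}\le C(\ve+\sqrt\tau)A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The norm of $P$ on bounded functions on $[0,\tau]\times\R^n$ is at most $1-e^{-\tau/\ve^2}$, which gives the first claim. By translation invariance, $\|PS(t)\|_\beta\le\T_0[\|S(\cdot)\|_\beta](t)$. Since
\[
\T_0^l\,e^{-t/\ve^2}=\frac{(t/\ve^2)^l}{l!}\,e^{-t/\ve^2},
\]
summation over $l$ proves (i). For the other two assertions we show that
\begin{equation}\label{key}
\sum_{l\ge0}\|P^l\Delta_jS\|_\infty\le C\left(1+\ve^{-2}\min\{\tau,4^{-j}\}\right)\|\Delta_jS\|_\infty .
\end{equation}
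The bound with $\tau$ in place of the minimum follows from $\sum_l\T_0^l1=1+t/\ve^2$. This settles $j=0$. It remains to prove the bound with $4^{-j}$ for $j\ge1$.

Let $s_1,\dots,s_{2l}$ and $v_1,\dots,v_{2l}$ be independent random variables, with $s_i$ exponential of mean one and $v_i$ of law $p\,m$. Put
\[
\Sigma:=\sum_{i=1}^{2l}s_i,\qquad Y:=\sum_{i=1}^{2l}s_iv_i,\qquad w_i:=v_{2i-1}-v_{2i}\quad(1\le i\le l).
\]
Then $P^{2l}f(t,x)=\mathbf Ef(t-\ve^2\Sigma,x-\ve Y)$. Let $\phi(\Sigma,Y)$ be a bounded Borel function which is $C^1$ in $Y$ with bounded gradient. Condition on the velocities, on $s_{2i-1}+s_{2i}$, and on the remaining durations. Then $s_{2i-1}$ is uniformly distributed. Varying it moves $Y$ in the direction $w_i$ and leaves $\Sigma$ fixed. The weight $s_{2i-1}s_{2i}$ vanishes at both ends of the range, so an integration by parts gives
\[
\mathbf E\big[s_{2i-1}s_{2i}\,(w_i\otimes w_i)\nabla_Y\phi\big]=\mathbf E\big[(s_{2i-1}-s_{2i})\,w_i\,\phi\big].
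\]
We average this identity over $i$. The matrices $s_{2i-1}s_{2i}\,w_i\otimes w_i$ are independent with mean $2\D[p]$. The vectors $(s_{2i-1}-s_{2i})w_i$ are independent with mean zero. Their second moments are bounded by an absolute constant. Hence both averages are within $Cl^{-1/2}$ of their means in $L^2$, and
\[
2\nu\,|\mathbf E\nabla_Y\phi|\le Cl^{-1/2}\big(\|\phi\|_\infty+\|\nabla_Y\phi\|_\infty\big).
\]
Taking $\phi=\psi(t-\ve^2\Sigma,x-\ve Y)$, we find that
\begin{equation}\label{grad}
\|P^{2l}\nabla\psi\|_\infty\le Cl^{-1/2}\big(\ve^{-1}\|\psi\|_\infty+\|\nabla\psi\|_\infty\big).
\end{equation}

Now let $f$ be bounded with spatial spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Then $f=\nabla\cdot\Psi$ for $\Psi=\nabla\Delta^{-1}f$, and Bernstein's inequalities give $2^j\|\Psi\|_\infty+\|\nabla\Psi\|_\infty\le C\|f\|_\infty$. By \eqref{grad},
\[
\|P^{2l}f\|_\infty\le Cl^{-1/2}(1+\ve^{-1}2^{-j})\|f\|_\infty .
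\]
So there is an integer $l_j\le C(1+\ve^{-2}4^{-j})$ such that $P^{2l_j}$ has norm at most $1/2$ on these functions. Since $P$ is a contraction and preserves the spectral condition, $\sum_l\|P^lf\|_\infty\le4l_j\|f\|_\infty$. This proves \eqref{key}.

By \eqref{LP}, $2^{j\beta}\|\Delta_jS\|_\infty$ is at most $CA\min\{1,\ve^24^j\}$ in case (ii) and at most $CA\min\{\ve,\ve^22^j\}$ in case (iii). We insert these bounds into \eqref{key} and use $2^j\min\{\tau,4^{-j}\}\le\sqrt\tau$. Another application of \eqref{LP} completes the proof.
\end{proof}

\begin{Definition}
Let $\beta\in(0,1)$. We call $q\in X^\beta_T$ a $(\beta,M,\nu)$-background on $[0,T]$ if it is nonnegative and even in $v$, and
\[
\ov q=1,\qquad\D[q]\ge\nu\I,\qquad\|q\|_{\beta,T}\le M,\qquad\|q(t)-q(t')\|_\infty\le M|t-t'|^{\beta/2}.
\]
\end{Definition}

\begin{Proposition}[Uniform Schauder estimate]\label{PropSch}
Let $q$ be a $(\beta,M,\nu)$-background on $[0,T]$, and let $h,R,R^{\rm in}\in X^\beta_T$ satisfy
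\begin{equation}\label{lin}
\ve^2\partial_th+\ve v\cdot\nabla h+h=q\,\ov h+R+R^{\rm in}.
\end{equation}
Assume that there are matrix fields $F_1,F_2\in X^\beta_T$, independent of $v$, with
\begin{equation}\label{momcond}
\ov{vR}=\ve\nabla\cdot F_1,\qquad\ov R=\ve^2\nn:F_2 .
\end{equation}
Assume further that
\[
\|h(0)\|_\beta,\ \|R\|_{\beta,T},\ \|F_1\|_{\beta,T},\ \|F_2\|_{\beta,T}\le A,\qquad\|R^{\rm in}(t)\|_\beta\le Ae^{-t/\ve^2}.
\]
Then $\|h\|_{\beta,T}\le CA$ for all $\ve\le\ve_0$. The constants $C$ and $\ve_0>0$ depend only on $n,\beta,M,\nu$ and an upper bound for $T$.
\end{Proposition}

\begin{proof}
It suffices to prove the estimate when $T\le\tau$, for some $\tau\in(0,1]$ depending only on $n,\beta,M,\nu$. Indeed, the hypotheses persist when we restart at a later time, with $A$ replaced by $CA$. We abbreviate $\|\cdot\|:=\|\cdot\|_{\beta,T}$.

From the description of $\T_v$ as an inverse we have, for smooth $\chi=\chi(x)$,
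\begin{equation}\label{res}
\T_v=\T_0-\ve\,\T_0\,(v\cdot\nabla)\,\T_v,\qquad\chi\T_v-\T_v\chi=\ve\,\T_v\,(v\cdot\nabla\chi)\,\T_v .
\end{equation}
Using the first identity twice, we see that every $R$ with the property \eqref{momcond} satisfies
\begin{equation}\label{TR}
\ov{\T R}=\ve^2\nn:\left(\T_0F_2-\T_0^2F_1+\T_0^2\,\D[\T R]\right).
\end{equation}
Put $Z:=q\ov h$. Integrating \eqref{Duh} over $V$ gives
\[
\ov h=\ov{\T Z}+\ov{\T R}+S^{\rm in},\qquad\|S^{\rm in}(t)\|_\beta\le A(1+t/\ve^2)e^{-t/\ve^2},
\]
where $S^{\rm in}$ collects the contributions of $h(0)$ and $R^{\rm in}$.

Fix $x_0\in\R^n$ and $r\in(0,1]$. Let $\chi$ be a standard cut-off function, supported in $B_r(x_0)$ and equal to one on $B_{r/2}(x_0)$. Let $P$ be the operator of Lemma~\ref{LemConst} for $p:=q(0,x_0,\cdot)$. Then $y:=\chi\ov h$ solves
\begin{equation}\label{loc}
y=Py+\ov{\T\big((q-p)y\big)}+\Gamma+\chi\ov{\T R}+\chi S^{\rm in},\qquad\Gamma:=\chi\ov{\T Z}-\ov{\T(\chi Z)}.
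\end{equation}
We estimate the contribution of each source to $\|y\|$. Below, $C_r$ may depend on $r$, while $C$ and $C_0$ do not. None of these constants depends on $x_0$, $\tau$ or $\ve$.

By \eqref{TR}, the Leibniz rule and parts (i) and (ii) of the lemma, the last two sources contribute at most $C_rA$.

The function $(q-p)y$ is even and has mean zero, so it satisfies \eqref{momcond} with $F_1=F_2=0$. On the support of $y$ we have $|q-p|\le M(r^\beta+\tau^{\beta/2})$. Since $y(t)$ is supported in a ball of radius $r$, also $\|y(t)\|_\infty\le r^\beta[y(t)]_\beta$. It follows that $\|(q-p)y\|\le C(r^\beta+\tau^{\beta/2})\|y\|$. By \eqref{TR} and part (ii), this source contributes at most $C_0(r^\beta+\tau^{\beta/2})\|y\|$.

By the second identity in \eqref{res}, $\Gamma=\ve\,\ov{\T((v\cdot\nabla\chi)\T Z)}$, so $\|\Gamma\|\le C_r\ve\|\ov h\|$. The first identity, together with $\ov{vZ}=0$, gives
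\[
\Gamma=-\ve^2\,\T_0^2\Big(\nabla\chi\cdot\big(\nabla\cdot\D[\T Z]\big)\Big)-\ve^2\,\T_0\,\nabla\cdot\ov{v\,\T\big((v\cdot\nabla\chi)\T Z\big)}.
\]
By the Leibniz rule and part (iii), $\Gamma$ contributes at most $C_r(\ve+\sqrt\tau)\|\ov h\|$. Altogether,
\[
\|\chi\ov h\|\le C_0(r^\beta+\tau^{\beta/2})\|\chi\ov h\|+C_r(\ve+\sqrt\tau)\|\ov h\|+C_rA .
\]
We fix $r$ with $C_0r^\beta\le1/4$ and require $C_0\tau^{\beta/2}\le1/4$. Taking the supremum over $x_0$, we obtain
\[
\|\ov h\|\le C_r(\ve+\sqrt\tau)\|\ov h\|+C_rA .
\]
If $\tau$ and $\ve_0$ are small enough, the first term on the right can be absorbed. Finally, \eqref{Duh} yields $\|h\|\le3A+M\|\ov h\|$.
\end{proof}

\subsection{Main results and their proofs}

\subsubsection{Convergence on the whole lifespan}

\begin{Theorem}[Parabolic limit with fibre remodelling]\label{ThmLimit}
Let Assumptions~\ref{Ass} hold.
\begin{enumerate}
\item System \eqref{PL} has a unique maximal solution $(\rho,q)$, defined on $[0,T^*)$ with $T^*\in(0,\infty]$. If $T^*<\infty$, then $\|\rho(t)\|_\alpha$ is unbounded as $t\uparrow T^*$.
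\item Let $T<T^*$ and $\beta\in(0,\alpha)$. There are $C,\ve_0>0$ such that for $\ve\le\ve_0$ the solution of \eqref{KTE} exists on $[0,T]$ and satisfies
\begin{equation}\label{rate}
\big\|c^\ve-\rho q-e^{-t/\ve^2}(c_0-\rho_0q_0)\big\|_{\beta,T}+\|\ov{c^\ve}-\rho\|_{\beta,T}+\|q^\ve-q\|_{\beta,T}\le C\ve^{\alpha-\beta}.
\end{equation}
These constants depend on the data only through $\nu$ and upper bounds for $\|c_0\|_\alpha$, $\|q_0\|_\alpha$ and $\|\rho\|_{\alpha,T}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In Steps 1 and 2 we prove \eqref{rate} for an arbitrary solution $(\rho,q)$ of \eqref{PL} on $[0,T]$. This also proves uniqueness, because $(c^\ve,q^\ve)$ is unique.

\emph{Step 1: an approximate solution.} Let $J$ denote mollification in $x$ at scale $\ve$. For $f\in X^\alpha$ and $l\ge1$,
\begin{equation}\label{moll}
\|Jf-f\|_\beta+\ve^l\|\nabla^lJf\|_\beta\le C_l\,\ve^{\alpha-\beta}\|f\|_\alpha .
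\end{equation}
Define
\[
Z:=(J\rho)(Jq),\qquad W:=e^{-t/\ve^2}J(c_0-\rho_0q_0),\qquad g:=Z-\ve v\cdot\nabla Z+W .
\]
The function $Z$ is even in $v$ and $\ov W=0$, so $\ov g=J\rho$. A direct computation gives
\begin{equation}\label{geq}
\ve^2\partial_tg+\ve v\cdot\nabla g+g=q\,\ov g+R+R^{\rm in},
\end{equation}
where $R^{\rm in}:=\ve v\cdot\nabla W$ and
\[
R:=(J\rho)(Jq-q)+\ve^2\partial_tZ-\ve^2(v\cdot\nabla)^2Z-\ve^3v\cdot\nabla\partial_tZ .
\]
Only the last term of $R$ is odd in $v$; the others are even. Since $\partial_tJ\rho=\nn:\D[J(\rho q)]$, the conditions \eqref{momcond} hold with
\[
F_1=-\ve^2\,\D[\partial_tZ],\qquad F_2=\D[J(\rho q)-Z].
\]
Moreover,
\[
\ve^2\partial_tZ=(Jq)\,\ve^2\nn:J(\D[q]\rho)+\ve^2(J\rho)\,J\partial_tq,
\]
and $\partial_tq\in X^\alpha_T$ by \eqref{PLq}. From \eqref{moll} and the Leibniz rule we now obtain
\begin{equation}\label{cons}
\|R\|_{\beta,T}+\|F_1\|_{\beta,T}+\|F_2\|_{\beta,T}\le C\ve^{\alpha-\beta},\qquad\|R^{\rm in}(t)\|_\beta\le C\ve^{\alpha-\beta}e^{-t/\ve^2},
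\end{equation}
as well as
\begin{equation}\label{gclose}
\big\|g-\rho q-e^{-t/\ve^2}(c_0-\rho_0q_0)\big\|_{\beta,T}\le C\ve^{\alpha-\beta}.
\end{equation}
In particular, $\|g(0)-c_0\|_\beta\le C\ve^{\alpha-\beta}$.

\emph{Step 2: stability.} On the existence interval of $c^\ve$, the difference $h:=c^\ve-g$ solves
\[
\ve^2\partial_th+\ve v\cdot\nabla h+h=q\,\ov h+\ov{c^\ve}\,(q^\ve-q)-R-R^{\rm in}.
\]
By \eqref{qPhi} and \eqref{ell}, $q$ is a $(\beta,M,\nu')$-background on $[0,T]$ for some $M,\nu'>0$ independent of $\ve$. The source $\ov{c^\ve}(q^\ve-q)$ is even and has mean zero.

Suppose that $t\le T$ lies in the existence interval and that $\|h\|_{\beta,t}\le1$. Then $\|c^\ve\|_{\beta,t}\le C$. The Lipschitz continuity of $\Q$ and \eqref{gclose} give
\begin{equation}\label{qdiff}
\|q^\ve-q\|_{\beta,t}\le C\int_0^t\|c^\ve-\rho q\|_\beta\,ds\le C\ve^{\alpha-\beta}+C\int_0^t\|h(s)\|_\beta\,ds,
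\end{equation}
since the initial layer contributes $O(\ve^2)$ to the integral. By Proposition~\ref{PropSch} and \eqref{cons},
\[
\|h\|_{\beta,t}\le C\ve^{\alpha-\beta}+C\int_0^t\|h(s)\|_\beta\,ds .
\]
The same inequality holds at all earlier times, so Gronwall's lemma yields $\|h\|_{\beta,t}\le C\ve^{\alpha-\beta}$. For small $\ve$ this is less than $1/2$.

By Proposition~\ref{PropEx}, $\|h(t)\|_\beta$ is continuous in $t$, and $c^\ve$ can be continued while it is bounded. Hence $c^\ve$ exists on $[0,T]$ and $\|h\|_{\beta,T}\le C\ve^{\alpha-\beta}$. Together with \eqref{gclose} and \eqref{qdiff} this proves \eqref{rate}.

\emph{Step 3: existence.} Let $M_0\ge\|c_0\|_\alpha+\|q_0\|_\alpha$. Suppose that $\|c^\ve\|_{\alpha,t}\le M_1$ for some $M_1\ge1$ and $t\le M_1^{-2}$. For $s,s'\le t$ we then have
\[
\Big\|\int_0^sc^\ve\Big\|_\alpha\le1,\qquad M_1|s-s'|\le|s-s'|^{\alpha/2}.
\]
By \eqref{KTEq} and \eqref{Qform}, $q^\ve$ is an $(\alpha,M,\nu e^{-2\kappa})$-background on $[0,t]$, where $M$ depends only on $M_0$ and $\kappa$. For small $\ve$, Proposition~\ref{PropSch} gives $\|c^\ve\|_{\alpha,t}\le C_1$, where $C_1\ge M_0$ does not depend on $M_1$. Choose $M_1:=C_1+1$ and $T_0:=M_1^{-2}$. Since $\|c^\ve(t)\|_\alpha$ is continuous in $t$, the solution exists on $[0,T_0]$ and $\|c^\ve\|_{\alpha,T_0}\le C_1$.

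Along a sequence $\ve\to0$, the functions $c^\ve$ converge weakly-$*$ in $L^\infty(dt\,dx\,m(dv))$ to some $c\ge0$. Put $\rho:=\ov c$. For each $v$, the functions $K\int_0^tc^\ve\,ds$ are equicontinuous in $(t,x)$ and converge weakly, hence pointwise. So $q^\ve$ converges pointwise and boundedly to some $q\in X^\alpha_{T_0}$. Passing to the limit in \eqref{KTEc} gives $c=\rho q$ almost everywhere. The time-integrated form of \eqref{moment} then gives the second identity in \eqref{weak} for almost every $t$.

This identity and the bound $\|\rho(t)\|_\alpha\le C_1$ show that $\rho$ has a representative in $X^\alpha_{T_0}$. For this representative both identities in \eqref{weak} hold for all $t$, by continuity. We have thus constructed a solution on an interval whose length depends on the data only through $M_0$ and $\nu$.

If $\|\rho(t)\|_\alpha$ is bounded on a finite interval, then by \eqref{qPhi} and \eqref{ell} so are $\|q(t)\|_\alpha$ and $\D[q]^{-1}$. We can then restart from the data $(\rho q,q)$ with a uniform existence time. This proves the first assertion.
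\end{proof}

\begin{Remark}[Optimality of the rate]
Take $k=0$, $q_0=1$ and $c_0=1+\ve^\alpha\cos(x_1/\ve)$. These data are bounded in $X^\alpha$, and so is $\rho$. The error $c^\ve-\rho q$ equals $\ve^\alpha E(t/\ve^2,x/\ve,v)$, where $E$ is independent of $\ve$ and not constant in its second argument. Its norm in $X^\beta_T$ is at least a constant times $\ve^{\alpha-\beta}$. So the exponent in \eqref{rate} cannot be improved.
\end{Remark}

The proof also transfers the Schauder estimate to the limit.

\begin{Lemma}\label{LemLimSch}
Let $(\rho,q)$ solve \eqref{PL} on $[0,T]$, and let $q$ be a $(\gamma,M,\nu')$-background with $\gamma\le\alpha$. Then $\|\rho\|_{\gamma,T}\le C\|c_0\|_\gamma$, where $C$ depends only on $n,\gamma,M,\nu'$ and an upper bound for $T$.
\end{Lemma}

\begin{proof}
Let $h^\ve$ solve \eqref{lin} with $R=R^{\rm in}=0$ and $h^\ve(0)=c_0$. By Proposition~\ref{PropSch}, $\|h^\ve\|_{\gamma,T}\le C\|c_0\|_\gamma$ for small $\ve$. Apply the same proposition to $h^\ve-g$ with some $\beta<\alpha$, using \eqref{geq}--\eqref{gclose}. It shows that $\ov{h^\ve}\to\rho$ uniformly, and the bound passes to the limit.
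\end{proof}

\subsubsection{Global convergence}

For Lipschitz $q_0$ we can write \eqref{scalar} in divergence form. This requires the following lemma.

\begin{Lemma}\label{LemSob}
Let $q_0\in X^1$, $\gamma\in(0,1)$ and $\sigma\in(1,\infty)$. Let $u=u(x)$ satisfy $0\le u\le u_*$ and $\|u\|_\gamma<\infty$, and assume that $f:=\nn:G(x,u(x))$ is bounded. Then
\[
\sup_{x_0\in\R^n}\|\nabla u\|_{L^\sigma(B_1(x_0))}\le C,
\]
where $C$ depends on $u$ only through upper bounds for $\|u\|_\gamma$ and $\|f\|_\infty$. Moreover, for every constant $\ell\in[0,u_*]$,
\begin{equation}\label{chain}
\nabla\cdot\big(G(x,u)-G(x,\ell)\big)=\A(x,u)\nabla u+b,\qquad|b|\le C'|u-\ell|,
\end{equation}
where $C'$ depends on $u$ and $\ell$ only through $u_*$.
\end{Lemma}

\begin{proof}
The function $\A$ is Lipschitz on $\R^n\times[0,u_*]$. Write $\delta_y\phi:=\phi(\cdot+y)-\phi$. Then
\begin{equation}\label{dq}
\delta_y\big(G(x,u)-G(x,\ell)\big)=\A_y\,\delta_yu+O\big(|y|\,|u-\ell|\big),\qquad\A_y:=\int_0^1\A(x+y,u+s\,\delta_yu)\,ds .
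\end{equation}
Let $H:=G(x,u)$, and let $\chi$ be a cut-off function for $B_r(x_0)$ as before. The distribution
\[
\nn:(\chi H)=\chi f+2\nabla\cdot(H\nabla\chi)-H:\nn\chi
\]
is bounded by $C_r$ in $W^{-1,\sigma}(\R^n)$. So its difference quotients are bounded by $C_r$ in $W^{-2,\sigma}$.

For $0<|y|\le r$ put $w:=|y|^{-1}\delta_y(\chi u)$, so that $\|w\|_{W^{-2,\sigma}}\le C_r$. By \eqref{dq} with $\ell=0$, the function $|y|^{-1}\delta_y(\chi H)-\A_yw$ is bounded by $C_r$ and supported in $B_{2r}(x_0)$. On this ball $|\A_y-\A^0|\le Cr^\gamma$, where $\A^0:=\A(x_0,u(x_0))$. By \eqref{ell} and Mikhlin's multiplier theorem,
\[
\|w\|_{L^\sigma}\le C\big\|w-\A^0:\nn w\big\|_{W^{-2,\sigma}}\le Cr^\gamma\|w\|_{L^\sigma}+C_r .
\]
For small $r$ this bounds $\|w\|_{L^\sigma}$ uniformly in $y$ and $x_0$, which is the first claim. Dividing \eqref{dq} by $|y|$ and letting $y\to0$ along the coordinate axes gives \eqref{chain}.
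\end{proof}

\begin{Theorem}[Continuation and global convergence]\label{ThmGlobal}
Let Assumptions~\ref{Ass} hold, and let $q_0\in X^1$.
\begin{enumerate}
\item If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.
\item Suppose that for some $C_G\ge0$ and all $s\ge0$
\begin{equation}\label{Gcond}
\nn:G(\cdot,s)\le C_G(1+s)\qquad\text{in }\mathcal D'(\R^n).
\end{equation}
Then $T^*=\infty$ for every $c_0$, so that \eqref{rate} holds for every $T>0$.
\item Condition \eqref{Gcond} holds if $q_0$ is independent of $x$. In the standard setting it also holds if $q_0(x,v)=p(v\cdot N(x))$ for an even profile $p\in C^1([-1,1])$ and a field $N:\R^n\to S_1(0)$ of class $C^2_b$.
\end{enumerate}
\end{Theorem}

\begin{proof}
On $[0,T]$ with $T<T^*$, both $\|u(t)\|_\alpha$ and $\nn:G(x,u)=\rho-\rho_0$ are bounded. By Lemma~\ref{LemSob} with $\sigma=2$, the function $u$ is bounded in $H^1$ of unit balls, uniformly on $[0,T]$.

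1. Since $u$ is nondecreasing in $t$, it suffices to exclude that $T^*<\infty$ and $u\le u_*$ on $[0,T^*)$. In that case, by \eqref{chain} with $\ell=0$, $u$ is a bounded weak solution of
\[
\partial_tu=\nabla\cdot\big(\A(x,u)\nabla u+b\big)+\rho_0,\qquad|b|\le C'u_* .
\]
It remains a solution if we extend $u$, $b$ and the source by zero to $t<0$. The coefficient is uniformly elliptic by \eqref{ell}.

By the De Giorgi--Nash--Moser theorem \cite[Chapter~III, Theorem~10.1]{LSU}, a bounded weak solution of such an equation is H\"older continuous in interior parabolic cylinders. The exponent and the norm depend only on $n$, the ellipticity constants, and the bounds for the solution, $b$ and the source. Hence there is $\gamma\in(0,\alpha]$ such that
\[
|u(t,x)-u(t',x')|\le C\big(|x-x'|^\gamma+|t-t'|^{\gamma/2}\big)\qquad\text{on }[0,T^*)\times\R^n .
\]
By \eqref{qPhi}, $q$ is a $(\gamma,M,\nu')$-background on $[0,T]$, with $M$ and $\nu'$ independent of $T<T^*$. Lemma~\ref{LemLimSch} shows that $\rho$ is bounded on $[0,T^*)\times\R^n$.

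Now Lemma~\ref{LemSob} with $\sigma=n/(1-\alpha)$ and Morrey's inequality bound $\|u(t)\|_\alpha$ uniformly in $t<T^*$. Thus $q$ is a background with exponent $\alpha$, again with uniform constants. By Lemma~\ref{LemLimSch}, $\|\rho(t)\|_\alpha$ is bounded. This contradicts Theorem~\ref{ThmLimit}.

2. Let $\ell(t)$ solve $\ell'=\|\rho_0\|_\infty+C_G(1+\ell)$ with $\ell(0)=0$, and put $w:=u-\ell$. On $[0,T]$ with $T<T^*$, relations \eqref{scalar}, \eqref{Gcond} and \eqref{chain} give
\[
\partial_tw\le\nabla\cdot\big(\A(x,u)\nabla w+b\big),\qquad|b|\le C|w| .
\]
We test with $w_+\varphi$, where $\varphi=\exp(-\sqrt{1+|x|^2})$. Ellipticity and Young's inequality yield
\[
\frac d{dt}\int w_+^2\varphi\,dx\le C\int w_+^2\varphi\,dx .
\]
Since $w(0)=0$, we conclude that $u\le\ell$ on $[0,T^*)$. By the first assertion, $T^*=\infty$.

3. The first case is immediate. In the standard setting $\Phi_s$ commutes with orthogonal transformations of $V$, and $\operatorname{tr}\A=1$. Therefore, in the second case,
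\begin{equation}\label{Gaxi}
G(x,s)=G_\parallel\,N\otimes N+\frac{s-G_\parallel}{n-1}\,(\I-N\otimes N),
\end{equation}
where $G_\parallel\in[0,s]$ depends only on $s$. This implies \eqref{Gcond}.
\end{proof}

\subsubsection{Finite-time blow-up}

We now consider tissue which is slightly aligned towards a point. Its director field $x/|x|$ has a defect there, although the fibre distribution is smooth.

\begin{Theorem}[Blow-up]\label{ThmBlow}
In the standard setting, let $\zeta\in C_c^\infty(\R^n)$ with $\zeta\ge0$ and $\zeta(0)>0$, and let
\[
q_0(x,v)=\frac{e^{\zeta(x)(v\cdot x)^2}}{\int_Ve^{\zeta(x)(v'\cdot x)^2}\,m(dv')}.
\]
There is $\Lambda=\Lambda(n,\kappa,\zeta)\in[0,\infty)$, with $\Lambda=0$ if $n=2$, such that
\[
\int_{\R^n}\frac{\rho_0(x)}{(1+|x|)^{n-2}}\,dx>\Lambda\qquad\Longrightarrow\qquad T^*<\infty\quad\text{and}\quad\lim_{t\uparrow T^*}\|u(t)\|_\infty=\infty .
\]
In particular, blow-up occurs for every positive constant $\rho_0$ in all dimensions $n\ge2$, and for every $\rho_0\not\equiv0$ if $n=2$.
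\end{Theorem}

The proof needs a quantitative statement on how remodelling amplifies a weak alignment.

\begin{Lemma}\label{LemAlign}
In the standard setting, let $N\in S_1(0)$ and $\lambda_0\ge0$. Let $p_0$ be the probability density proportional to $e^{\lambda_0(v\cdot N)^2}$, and put $d(s):=N^T\D[\Phi_sp_0]N$. Then $d(s)\ge1/n$ for all $s\ge0$. There are $C_*,\lambda_*>0$, depending only on $n$ and $\kappa$, such that for $\lambda_0>0$
\[
d(s)\ge\tfrac23\qquad\text{for all }s\ge C_*\log_+(\lambda_*/\lambda_0).
\]
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be the cone of bounded functions on $V$ which are nondecreasing functions of $|v\cdot N|$. We claim that for every continuous nondecreasing $\phi$ on $[0,1]$ the operator
\[
K_\phi p(v):=\int_V\phi(|v\cdot v'|)\,p(v')\,m(dv')
\]
maps $\mathcal C$ into itself.

Let $p\in\mathcal C$. By symmetry, $K_\phi p$ depends only on $|v\cdot N|$. Take a unit vector $N'\perp N$ and $v_i=N\cos\theta_i+N'\sin\theta_i$ with $0\le\theta_1<\theta_2\le\pi/2$. Let $e$ and $e'$ be the unit vectors in the directions of $v_1-v_2$ and $v_1+v_2$. They are orthogonal, and $N$ is a combination of them with positive coefficients. The reflection $v'\mapsto\tilde v':=v'-2(v'\cdot e)e$ exchanges $v_1$ and $v_2$, so
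\[
K_\phi p(v_1)-K_\phi p(v_2)=\frac12\int_V\big(\phi(|v_1\cdot v'|)-\phi(|v_2\cdot v'|)\big)\big(p(v')-p(\tilde v')\big)\,m(dv').
\]
Both $(v_1\cdot v')^2-(v_2\cdot v')^2$ and $(v'\cdot N)^2-(\tilde v'\cdot N)^2$ are positive multiples of $(v'\cdot e)(v'\cdot e')$. Hence the integrand is nonnegative, which proves the claim.

In particular, $K$ preserves $\mathcal C$. The Picard iterates of the Volterra equation \eqref{flow} therefore lie in $\mathcal C$. They converge uniformly, so $p_s:=\Phi_sp_0\in\mathcal C$. By axial symmetry,
\[
v^T\D[p_s]v=\frac{1-d(s)}{n-1}+\frac{nd(s)-1}{n-1}\,(v\cdot N)^2 .
\]
Next we apply the claim to $\phi(z)=\kappa(z-z^2/2)$, which is nondecreasing on $[0,1]$. It shows that $Kp_s-\frac\kappa2\,v^T\D[p_s]v\in\mathcal C$. By \eqref{flow}, $p_s$ is then the product of $e^{\lambda(s)(v\cdot N)^2}$ and a positive element of $\mathcal C$, where
\[
\lambda(s):=\lambda_0+\frac{\kappa}{2(n-1)}\int_0^s\big(nd(s')-1\big)\,ds' .
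\]
Two nondecreasing functions of the same random variable are nonnegatively correlated (Chebyshev's inequality). This gives $d(s)\ge1/n$, and also
\[
d(s)\ge d_0(\lambda(s)),\qquad d_0(\lambda):=\frac{\ov{(v\cdot N)^2e^{\lambda(v\cdot N)^2}}}{\ov{e^{\lambda(v\cdot N)^2}}}.
\]
The derivative $d_0'$ is a variance and hence positive. Moreover, $d_0(0)=1/n$ and $d_0(\infty)=1$. Let $\lambda_*>0$ be defined by $d_0(\lambda_*)=2/3$. On $[0,\lambda_*]$ we have $nd_0(\lambda)-1\ge\lambda/C$. Thus $\lambda$ is nondecreasing, and $\lambda'\ge\lambda/C_*$ as long as $\lambda\le\lambda_*$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBlow}]
Write $r=|x|$. For $x\ne0$ we apply Lemma~\ref{LemAlign} with $N=x/r$ and $\lambda_0=\zeta(x)r^2$. The tensor $G$ has the form \eqref{Gaxi} with $G_\parallel=G_\parallel(x,s)=\int_0^sd(s')\,ds'$. Choose $r_0\in(0,1)$ such that $\zeta\ge\zeta(0)/2$ on $B_{r_0}(0)$. Then
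\begin{equation}\label{Gpar}
nG_\parallel-s\ge0\quad\text{for all }r>0,\qquad\tfrac32G_\parallel-s\ge-C(1+|\log r|)\quad\text{for }0<r<r_0 .
\end{equation}
For $\mu>0$ define
\[
\psi_\mu(r):=\int_r^\infty f(z)e^{-\mu z}\,dz,\qquad f(r):=\Big(\frac r{r_0}\Big)^{-a(r)},\qquad a(r):=\begin{cases}1/2,&r<r_0,\\ n-1,&r\ge r_0.\end{cases}
\]
As a function of $x$, $\psi_\mu$ is bounded by $C_\mu e^{-\mu r}$. It belongs to $W^{2,1}(\R^n)$, because $f$ is continuous at $r_0$ and the Hessian is $O(r^{-3/2})$ at the origin. Since $f$ decreases, $fe^{-\mu r}\ge\mu\psi_\mu$. Using \eqref{Gaxi} and \eqref{Gpar}, we compute
\begin{align}
G(x,s):\nn\psi_\mu&=G_\parallel\psi_\mu''+(s-G_\parallel)\frac{\psi_\mu'}r
=fe^{-\mu r}\left(\mu G_\parallel+\frac{(1+a)G_\parallel-s}r\right)\nonumber\\
&\ge\frac{\mu^2}n\,s\,\psi_\mu-C\,r^{-3/2}(1+|\log r|)\,\mathbf 1_{\{r<r_0\}} .\label{subsol}
\end{align}
Since $n\ge2$, the subtracted term has a finite integral $\Lambda_0$, which does not depend on $\mu$.

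As $\mu\downarrow0$, the functions $\psi_\mu$ increase to $\int_r^\infty f$. This limit is infinite if $n=2$, and it is at least $(1+r)^{2-n}/C$ if $n\ge3$. By monotone convergence there is a number $\Lambda$ as in the statement such that the hypothesis on $\rho_0$ implies
\begin{equation}\label{large}
\int_{\R^n}\rho_0\psi_\mu\,dx>\Lambda_0\qquad\text{for some }\mu>0 .
\end{equation}

Suppose now that $T^*=\infty$. At each time $\rho$ and $G(x,u)$ are bounded, so we may test \eqref{scalar} with functions from $W^{2,1}(\R^n)$. For $y(t):=\int u\psi_\mu\,dx$ we obtain from \eqref{subsol}
\[
y'(t)=\int_{\R^n}\rho(t)\psi_\mu\,dx\ge\frac{\mu^2}n\,y(t)+\int_{\R^n}\rho_0\psi_\mu\,dx-\Lambda_0 .
\]
By \eqref{large} and $y(0)=0$, this implies $y'(t)\ge C^{-1}e^{\mu^2t/n}$.

On the other hand, let $0<\eta<\mu/\sqrt n$ and $\varphi:=\exp(-\eta\sqrt{1+|x|^2})$. Then $\nn\varphi\le\eta^2\varphi\,\I$. Since $\rho\ge0$, $\D[q]\ge0$ and $\operatorname{tr}\D[q]=1$, testing \eqref{weak} with $\varphi$ gives $\int\rho(t)\varphi\,dx\le Ce^{\eta^2t}$. As $\psi_\mu\le C\varphi$, it follows that $y'(t)\le Ce^{\eta^2t}$. The two bounds on $y'$ are incompatible for large $t$. Hence $T^*<\infty$, and Theorem~\ref{ThmGlobal} shows that $\|u(t)\|_\infty\to\infty$.
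\end{proof}

\begin{Remark}[Instability of isotropic tissue]
For $\zeta=0$ the tissue stays isotropic and \eqref{PL} is the heat equation. In Theorem~\ref{ThmBlow}, the function $\zeta$ may have arbitrarily small support and be arbitrarily small in any $C^l$ norm. The mechanism is the following. Where the cells have made the radial diffusivity exceed one half of the trace of $\D[q]$, the radial motion has an effective dimension below two. Cells then visit the centre so often that their density cannot stay bounded.
\end{Remark}

\begin{Remark}[Consequence for the KTE]
Let the data be as in Theorem~\ref{ThmBlow}. By \eqref{rate}, for every $M>0$ there is $T<T^*$ such that $\sup_{[0,T]\times\R^n}\ov{c^\ve}>M$ for all small $\ve$. So no bound for the kinetic densities which is uniform in $\ve$ can hold up to the time $T^*$.
\end{Remark}

\section{Discussion and outlook}\label{SecDis}

Theorem~\ref{ThmLimit} justifies the macroscopic model \eqref{PL} for cells which remodel their environment on the diffusive time scale. For H\"older data that are fixed as $\ve\to0$, the kinetic and the macroscopic model agree as long as the macroscopic solution is regular. In particular, no pattern of finite amplitude can form at the scale of the mean free path before the time $T^*$. This is compatible with the simulations discussed in \cite{Pa,HHW}, since our result says nothing about a fixed $\ve$ or about data which vary by order one over a single run.

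Theorems~\ref{ThmGlobal} and~\ref{ThmBlow} show that the geometry of the tissue matters. A fixed fibre profile around a smooth director field supports arbitrarily large populations for all time. A weak radial defect can produce a singularity, although the model contains neither an attractant nor proliferation. The equation for $u$ reduces such questions to scalar parabolic theory, and it may also be convenient for computations.

Several questions remain open. We do not know whether the kinetic solutions have a unique limit beyond $T^*$, and we have not determined the location or the profile of the singularity. Compared with the linear result of \cite{ZS}, we assume more of the initial tissue: it has a H\"older continuous density with respect to a fixed measure, and its second moment is nondegenerate. We have also left out the signal-dependent acceleration and the hyperbolic scaling for directed fibres. Including the acceleration would require a version of Proposition~\ref{PropSch} for curved runs.

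\appendix
\section{Appendix}

An existence theory for Hillen's model in spaces of measures was developed in \cite{HHW}. We need only the following elementary statement in H\"older spaces. In its proof $\ve$ is fixed, and constants may depend on it.

\begin{Proposition}[Local solvability of the KTE]\label{PropEx}
Under Assumptions~\ref{Ass}, system \eqref{KTE} has a unique maximal solution. If its existence time is finite, then $c^\ve$ is unbounded. The function $t\mapsto\|c^\ve(t)\|_\alpha$ is continuous, and so is $t\mapsto c^\ve(t)\in X^\beta$ for $\beta<\alpha$. For given $q\in X^\alpha_T$ and initial data in $X^\alpha$, the linear equation \eqref{lin} with $R=R^{\rm in}=0$ has a unique solution in $X^\alpha_T$.
\end{Proposition}

\begin{proof}
We have $\|\T f(t)\|_\alpha\le\ve^{-2}\int_0^t\|f(s)\|_\alpha\,ds$. This settles the linear equation by Picard iteration. Since $\Q$ is Lipschitz on bounded sets, it also shows that
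\[
c\mapsto e^{-t/\ve^2}c_0(x-tv/\ve,v)+\T\left(\ov c\;\Q\Big(\int_0^tc\,ds\Big)\right)
\]
is a contraction on a ball of $X^\alpha_T$, provided that $T$ is small in terms of $\ve$, $\|c_0\|_\alpha$ and $\|q_0\|_\alpha$. The map preserves nonnegativity. This yields a unique maximal solution.

Suppose that $c^\ve$ is bounded on a finite interval. Then so is $q^\ve$, and \eqref{Qform} gives
\[
\|q^\ve(t)\|_\alpha\le C\Big(1+\int_0^t\|c^\ve\|_\alpha\,ds\Big),\qquad\|q^\ve\,\ov{c^\ve}\|_\alpha\le C\big(\|c^\ve\|_\alpha+\|q^\ve\|_\alpha\big).
\]
By \eqref{Duh} and Gronwall's lemma, $\|c^\ve\|_\alpha$ and $\|q^\ve\|_\alpha$ stay bounded. So the solution can be continued.

Finally, $t\mapsto c^\ve(t,x+tv/\ve,v)$ is locally Lipschitz with values in $X^\alpha$, and the shift does not change the norm. Hence $\|c^\ve(t)\|_\alpha$ is continuous. It also follows that $c^\ve$ is continuous in time for the supremum norm, and by interpolation in $X^\beta$ for every $\beta<\alpha$.
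\end{proof}

\end{document}
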